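\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Singularities of the growth rate of random Fibonacci sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the almost sure growth rate $\sigma(\beta)$ of the random recurrence $x_{n+1}=x_n\pm\beta x_{n-1}$, which Embree and Trefethen found numerically to be a non-smooth and apparently fractal function of $\beta$. We prove that for fair signs $\sigma$ fails to be Lipschitz at every point of an explicit dense subset of $[1/4,4/9]$, and also at $\beta=1$. For biased signs, with the bias outside a set of capacity zero, $\sigma$ is infinitely differentiable on no interval beyond $1/4$. Its graph nevertheless always has dimension one.
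\end{abstract}

\section{Introduction}

The theory of products of random matrices goes back to Bellman, Furstenberg and Kesten, and has applications to disordered media, dynamics and numerical analysis; see \cite{BQ} for an account. One of its best known examples is the random Fibonacci recurrence
\begin{equation}\label{eq:rec}
x_{n+1}=x_n+s_n\beta x_{n-1},\qquad\beta>0,
\end{equation}
where the $s_n$ are independent random signs. Viswanath \cite{Vi} showed that for fair signs and $\beta=1$ the solutions grow almost surely at the rate $1.1319\ldots$. Embree and Trefethen \cite{ET} computed the growth rate $\sigma(\beta)$ for general $\beta$, and their results suggested that it becomes a non-smooth, fractal function once $\beta$ passes $1/4$. It is known that $\sigma$ is locally H\"older continuous \cite{LP}, and analytic for $\beta<1/4$ \cite{Ru}. Integral formulae are available when $\beta\le1/4$ or $\beta^{-1/2}=2\cos(\pi/k)$ \cite{JRR}. As far as we know, the non-smoothness observed in \cite{ET} has not been proved.

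For random Schr\"odinger operators, singularities of this type are explained by an argument of Halperin, see \cite{ST}: a rare configuration of the potential forces an eigenvalue into a very short interval. The argument was extended to other matrix products in \cite{DKS,BD}, where the rare configurations come from heteroclinic tangencies. These papers either use a self-adjoint operator or are free to choose the direction of the perturbation. The Thouless formula of \cite{BCDFK} likewise requires all directions to turn the same way as the parameter increases. None of this applies to \eqref{eq:rec}. The associated eigenvalue problem is an \emph{indefinite} pencil, so there is no variational principle, and an approximate eigenvector need not produce a nearby eigenvalue.

Davies and Levitin \cite{DL} analysed this pencil when its weight changes sign once. They cut the chain into homogeneous blocks, represented each block by a ratio of Chebyshev polynomials, and reduced the problem to matching the ratios. We apply their idea to three blocks in order to find the rare configurations explicitly. We then replace eigenvalue counting by a mean value inequality in the complex plane, which does not require any eigenvalue to be real.

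Our main results are Theorem~\ref{th:dense}, which exhibits a dense set of singularities, Theorem~\ref{th:one}, which shows that Viswanath's constant is itself a singular value, and Theorem~\ref{th:generic}, which covers all $\beta>1/4$ for almost every bias. On the other hand, Theorem~\ref{th:dim} shows that the graph of $\sigma$ is not a fractal in the sense of dimension. One case is left incomplete: for exactly fair signs we do not prove that singularities remain dense beyond $\beta=4/9$.

Throughout, $s_n=+1$ with probability $p\in(0,1)$, and $\sigma(\beta)=\sigma_p(\beta)$ is the almost sure limit of $(|x_n|+|x_{n+1}|)^{1/n}$ for non-zero initial data. If $0<a<1$, we call $\beta_0$ an \emph{$a$-singular point} if
\[
\limsup_{\beta\to\beta_0}\frac{\sigma(\beta)-\sigma(\beta_0)}{|\beta-\beta_0|^a}=+\infty.
\]
At such a point $\sigma$ is neither differentiable nor H\"older continuous of order $a$. The letters $c,C$ denote positive constants that may change from line to line. All the potential theory that we use is in \cite{Ra}.

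\section{The pencil and some general estimates}

The substitutions $\lambda=\beta^{-1/2}$, $y_n=\lambda^nx_n$ turn \eqref{eq:rec} into
\begin{equation}\label{eq:y}
y_{n+1}=\lambda y_n+s_ny_{n-1}.
\end{equation}
Let $H$ be the $n\times n$ matrix with ones next to the diagonal and zeros elsewhere, and let $D=\operatorname{diag}(d_1,\dots,d_n)$, where $d_j=\pm1$. Then $y_n=\det(\lambda D-H)/\det D$ solves \eqref{eq:y} with $s_n=-d_nd_{n+1}$. The pencil of \cite{DL}, with $c=0$, is the case in which exactly one $s_n$ is positive.

For $\lambda\in\C$ put
\[
T_\pm=\begin{pmatrix}\lambda&\pm1\\1&0\end{pmatrix}.
\]
A \emph{word} is a finite sequence of signs $w=s_1\dots s_\ell$. We write $|w|=\ell$ and $T_w=T_{s_1}\cdots T_{s_\ell}$, and let $P(w)$ be the probability of $w$, which is a polynomial in $p$. For a set of words we put $P(\W)=\sum_{w\in\W}P(w)$. Norms are Euclidean, and $\|T_w\|\ge1$ because $|\det T_w|=1$. Let $M_n=T_w$ for a random word of length $n$, and define
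\[
L(\lambda)=L(\lambda,p)=\lim_{n\to\infty}n^{-1}\,\E\log\|M_n\|.
\]

We use Furstenberg's theorem in the following form, see \cite{Fu} and \cite[Chapter~4]{BQ}. Suppose that the group generated by $T_\pm$ is unbounded and preserves no finite set of lines in $\C^2$. Then $L>0$; the quantity $n^{-1}\log\|T_{s_n}\cdots T_{s_1}v\|$ tends to $L$ almost surely for each unit vector $v$; and its expectation tends to $L$ uniformly in $v$.

The hypothesis holds if $\Re\lambda>0$. Indeed, $T_+$ has eigenvalues $\mu$ and $-1/\mu$, where
\begin{equation}\label{eq:mu}
\lambda=\mu-1/\mu,\qquad|\mu|>1,
\end{equation}
so a finite invariant set must consist of the eigenlines through $(\mu,1)$ and $(-1/\mu,1)$. The matrix $J=T_-^{-1}T_+=\operatorname{diag}(1,-1)$ maps neither of them to an eigenline. Therefore
\begin{equation}\label{eq:sigma}
\sigma(\beta)=\beta^{1/2}\exp L(\beta^{-1/2}).
\end{equation}

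Each function $\log\|T_w\|$ is subharmonic in $\lambda$, and $2^{-k}\E\log\|M_{2^k}\|$ decreases to $L$. As in \cite{CS}, it follows that $L$ is subharmonic on $\C$. Moreover
\begin{equation}\label{eq:growth}
0\le L(\lambda)\le\log(1+|\lambda|).
\end{equation}

The next lemma is due in substance to Le~Page \cite{LP} and Peres \cite{Pe}. We include a proof because we need the uniformity in $\lambda$.

\begin{lemma}\label{lem:standard}
Let $\lambda_0>0$. There exist a disc $\Delta\subset\C$ centred at $\lambda_0$ and a constant $C_0$ such that the following hold for $\lambda\in\Delta$ and $n\ge0$.
\begin{enumerate}
\item[(a)] For every invertible matrix $S$,
\[
\E\log\frac{\|M_n\|\,\|S\|}{\|M_nS\|}\le C_0,\qquad
\E\log\frac{\|S\|\,\|M_n\|}{\|SM_n\|}\le C_0.
\]
\item[(b)] $nL\le\E\log\|M_n\|\le nL+C_0$.
\item[(c)] $L$ is H\"older continuous on $\Delta$.
\end{enumerate}
In addition,
\begin{enumerate}
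\item[(d)] $L(\lambda,p)$ extends from $(0,\infty)\times(0,1)$ to a continuous function on a neighbourhood of this set in $\C^2$, holomorphic in $p$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:standard}]
Let $d(v,v')=|\det(v,v')|/(\|v\|\|v'\|)$ be the usual metric on lines. For unit vectors,
\[
d(T_wv,T_wv')=\frac{d(v,v')}{\|T_wv\|\,\|T_wv'\|}.
\]
Choose $k$ so that $\E\log\|M_kv\|\ge1$ at $\lambda_0$ for all unit $v$. If $\eta\in(0,1)$ is small, then
\[
\sum_{|w|=k}|P(w)|\,\|T_wv\|^{-2\eta}\le1-\eta
\]
for all unit $v$ and all $(\lambda,p)$ in a complex neighbourhood of the given point. The Cauchy--Schwarz inequality and iteration yield, for some $\kappa<1$,
\begin{equation}\label{eq:contract}
\sum_{|w|=n}|P(w)|\,d(T_wv,T_wv')^\eta\le C\kappa^n d(v,v')^\eta .
\end{equation}

(a) The functions $\log(\|T_\pm v\|/\|v\|)$ are Lipschitz with respect to $d$. Writing $\log\|M_nv\|$ as a sum of $n$ such terms and using \eqref{eq:contract}, we obtain
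\[
\E\,\bigl|\log\|M_nv\|-\log\|M_nv'\|\bigr|\le C
\]
for unit $v,v'$. Since $\|M_n\|\le\|M_ne_1\|+\|M_ne_2\|$, this gives $\E\log(\|M_n\|/\|M_nv\|)\le C_0$. There is a unit vector $v$, depending only on $S$, with $\|M_nS\|\ge\|S\|\|M_nv\|$, and the first bound follows. The second is the same statement for the transposed matrices, which also satisfy Furstenberg's hypothesis.

(b) The sequence $\E\log\|M_n\|$ is subadditive, and by (a) it becomes superadditive when $C_0$ is subtracted.

(c), (d) Put
\[
\phi(v)=\sum_{s=\pm}P(s)\log\frac{\|T_sv\|}{\|v\|},\qquad
u_n=\sum_{|w|=n}P(w)\,\phi(T_we_1).
\]
Since $P(+)+P(-)=1$,
\[
u_{n+1}-u_n=\sum_{s}P(s)\sum_{|w|=n}P(w)\bigl(\phi(T_wT_se_1)-\phi(T_we_1)\bigr),
\]
which is $O(\kappa^n)$ by \eqref{eq:contract}. For real $p$ we have $u_n=\E\log\|M_{n+1}e_1\|-\E\log\|M_ne_1\|$, so $u_n\to L$. Each $u_n$ is continuous in $(\lambda,p)$ and polynomial in $p$, which proves (d). It is also Lipschitz in $\lambda$ with constant at most $C^{n+1}$. Hence
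\[
|L(\lambda)-L(\lambda')|\le C\kappa^n+C^{n+1}|\lambda-\lambda'|
\]
for every $n$, and (c) follows by optimising over $n$.
\end{proof}

\section{Regularity of the growth rate --- general analysis}

In this section we first limit how rough $\sigma$ can be, and then obtain a test for singular points. Both results exploit complex values of $\lambda$.

\begin{theorem}\label{th:dim}
For every $p\in(0,1)$, the graph of $\sigma_p$ over a compact subinterval of $(0,\infty)$ can be covered by $O(r^{-1}\log(1/r))$ squares of side $r$ as $r\to0$. Its Hausdorff and box dimensions therefore equal one.
\end{theorem}

\begin{proof}
By \eqref{eq:sigma} it suffices to consider the graph of $L$ over a compact interval $I\subset(0,\infty)$. Near $I$ we have the Riesz decomposition
\[
L(\lambda)=\int\log|\lambda-z|\,d\nu(z)+h(\lambda),
\]
where $\nu$ is a finite positive measure of compact support and $h$ is harmonic. The mean of $L$ over the circle with centre $x\in I$ and small radius $\varepsilon$ is
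\[
L_\varepsilon(x)=\int\log\max\{|x-z|,\varepsilon\}\,d\nu(z)+h(x).
\]
The integrand has at most two intervals of monotonicity as a function of $x$. Hence the total variation of $L_\varepsilon$ on $I$ is $O(\log(1/\varepsilon))$.

By Lemma~\ref{lem:standard}(c), $|L-L_\varepsilon|\le C\varepsilon^b$ on $I$ for some $b>0$. Take $\varepsilon=r^{1/b}$ and divide $I$ into intervals of length $r$. The oscillations of $L$ on these intervals sum to $O(\log(1/r))$, which gives the required covering.
\end{proof}

Our test says that a singularity occurs when there are enough words whose matrices are small at $\lambda_0$ but change rapidly there.

\begin{theorem}\label{th:test}
Let $\lambda_0>0$. There is a constant $R\ge1$ with the following property. Let $0<a<1$. Suppose that for a sequence of values $r\to0$ there are sets $\W_r$ of words of a common length $\ell_r$ such that
\begin{equation}\label{eq:fast}
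r\,\|T_w'(\lambda_0)\|\ge R\,\|T_w(\lambda_0)\|^2\qquad\text{for all }w\in\W_r,
\end{equation}
and
\begin{equation}\label{eq:many}
\frac{P(\W_r)}{\ell_r\,r^a}\to\infty .
\end{equation}
Then $\lambda_0^{-2}$ is an $a$-singular point.
\end{theorem}

The proof uses two lemmas. Write $\langle f\rangle_r$ for the mean of $f$ over the circle $|\lambda-\lambda_0|=r$.

\begin{lemma}\label{lem:gain}
There exists $R\ge1$ such that, if $r$ is smaller than the radius of $\Delta$ and $\W$ is a non-empty set of words of length $\ell$ satisfying \eqref{eq:fast}, then
\[
\langle L\rangle_r-L(\lambda_0)\ge\frac{P(\W)}{2\ell}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:gain}]
For any word $w$ define
\[
g(w)=\langle\log\|T_w\|\rangle_r-\log\|T_w(\lambda_0)\|.
\]
By subharmonicity $g(w)\ge0$. The logarithm of the norm of $(T_w(\lambda)-T_w(\lambda_0))/(\lambda-\lambda_0)$ is also subharmonic, so
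\[
\langle\log\|T_w-T_w(\lambda_0)\|\rangle_r\ge\log(r\|T_w'(\lambda_0)\|).
\]
Since $\|T_w-T_w(\lambda_0)\|\le2\|T_w\|\|T_w(\lambda_0)\|$, condition \eqref{eq:fast} gives
\begin{equation}\label{eq:gw}
g(w)\ge\log(R/2),\qquad w\in\W.
\end{equation}

Put $q=P(\W)$ and $N=\lceil1/(4q)\rceil$. Let $U$ be a random word consisting of $N$ blocks of length $\ell$. For $1\le j\le N$ write $U=uwu'$, where $w$ is the $j$th block, and put
\[
\delta_j(\lambda)=\log\frac{\|T_u\|\,\|T_w\|\,\|T_{u'}\|}{\|T_U\|}\ge0.
\]
The words $u,w,u'$ are independent. Two applications of Lemma~\ref{lem:standard}(a) show that, conditionally on $w$, the expectation of $\langle\delta_j\rangle_r$ is at most $2C_0$.

Let $E_j$ be the event that $w\in\W$ and $\langle\delta_j\rangle_r\le4C_0$. By Markov's inequality its probability is at least $q/2$. If $i\ne j$, then $E_i\cap E_j$ has probability at most $q^2$. The probability that some $E_j$ occurs is therefore at least
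\[
\frac{Nq}{2}\bigl(1-(N-1)q\bigr)\ge\frac3{32}.
\]
On $E_j$ we have, by \eqref{eq:gw},
\[
g(U)=g(u)+g(w)+g(u')-\langle\delta_j\rangle_r+\delta_j(\lambda_0)\ge\log(R/2)-4C_0.
\]
As $g(U)\ge0$ always, we may fix $R$, depending only on $C_0$, so that $\E\,g(U)\ge C_0+1$. On the other hand, Lemma~\ref{lem:standard}(b) yields
\[
\E\,g(U)\le N\ell\bigl(\langle L\rangle_r-L(\lambda_0)\bigr)+C_0.
\]
The result follows because $N\le2/q$.
\end{proof}

The second lemma transfers this information to the real axis.

\begin{lemma}\label{lem:real}
Let $0<a<1$. If $L(\lambda)\le L(\lambda_0)+C|\lambda-\lambda_0|^a$ for all real $\lambda$ near $\lambda_0$, then the same bound, with a larger constant, holds for all $\lambda\in\C$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:real}]
By \eqref{eq:growth} we may increase $C$ so that the bound holds on the whole real axis. In the upper half-plane the function
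\[
h(\lambda)=\frac{C}{\cos(\pi a/2)}\,\Re\bigl[(-\mathrm{i}(\lambda-\lambda_0))^a\bigr]
\]
is harmonic. It is at least $C|\lambda-\lambda_0|^a$, with equality on the real axis. The subharmonic function $L-L(\lambda_0)-h$ is thus non-positive on the real axis, and tends to $-\infty$ at infinity by \eqref{eq:growth}. By the maximum principle it is non-positive throughout the half-plane. The lower half-plane is treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:test}]
If $\lambda_0^{-2}$ is not $a$-singular, then by \eqref{eq:sigma} the hypothesis of Lemma~\ref{lem:real} holds. Hence $\langle L\rangle_r-L(\lambda_0)=O(r^a)$, which contradicts Lemma~\ref{lem:gain} and \eqref{eq:many}.
\end{proof}

\section{The case $1/4<\beta<p^2/(1-p^2)^2$}

In this section we write
\[
\beta_p=\frac{p^2}{(1-p^2)^2},\qquad
\alpha_p(\beta)=\frac{\log(1/p)}{\log\mu},\qquad
\mu=\frac{1+\sqrt{1+4\beta}}{2\sqrt\beta},
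\]
in agreement with \eqref{eq:mu}. One has $\alpha_p(\beta)<1$ exactly when $\lambda>1/p-p$, that is, when $\beta<\beta_p$. For fair signs $\beta_{1/2}=4/9$.

\begin{theorem}\label{th:dense}
Suppose that $1/4<\beta_0<\beta_p$ and that
\begin{equation}\label{eq:cusp}
m\arccos\frac1{2\sqrt{\beta_0}}+\arccos\frac1{4\beta_0}\in\pi\mathbb{Z}
\end{equation}
for some integer $m\ge1$. Then $\beta_0$ is $a$-singular for every $a\in(\alpha_p(\beta_0),1)$.

If $\beta_p>1/4$, these points are dense in $[1/4,\beta_p]$. The function $\sigma_p$ is Lipschitz on no subinterval of $[1/4,\beta_p]$, and is non-differentiable on a dense $G_\delta$ subset of it.
\end{theorem}

We shall use words made of a run of $m$ minus signs between two long runs of plus signs. The following lemma gives the matching condition for these three blocks. For $0<\lambda<2$ define $\theta,\psi\in(0,\pi/2)$ by
\[
\cos\theta=\lambda/2,\qquad\cos\psi=\lambda^2/4,
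\]
and let $e=(\mu,1)^T/\sqrt{1+\mu^2}$ be the expanding unit eigenvector of $T_+$.

\begin{lemma}\label{lem:match}
For $0<\lambda<2$ and $m\ge1$,
\begin{equation}\label{eq:match}
e^TT_-^me=\frac{\sin(m\theta+\psi)}{\sin\psi}.
\end{equation}
The zeros of this function of $\lambda$ are simple, and their union over all $m$ is dense in $(0,2)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:match}]
The matrix $T_-$ has determinant $1$ and trace $2\cos\theta$, so
\[
T_-^m=\frac{\sin m\theta}{\sin\theta}\,T_--\frac{\sin(m-1)\theta}{\sin\theta}\,I.
\]
We also have
\[
\Phi(\lambda):=e^TT_-e=\frac{\lambda\mu^2}{1+\mu^2}=\cos\theta+\frac{\lambda^2}{2\sqrt{4+\lambda^2}}.
\]
Since $2\sin\theta=\sqrt{4-\lambda^2}$, it follows that
\[
e^TT_-^me=\frac{\Phi\sin m\theta-\sin(m-1)\theta}{\sin\theta}
=\cos m\theta+\frac{\lambda^2}{\sqrt{16-\lambda^4}}\sin m\theta.
\]
The last coefficient equals $\cot\psi$, which proves \eqref{eq:match}. As $\psi$ increases with $\theta$, the derivative of $m\theta+\psi$ with respect to $\theta$ is at least $m$. The zeros are therefore simple, and every $\theta$-interval longer than $\pi/m$ contains one.
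\end{proof}

\begin{remark}
In terms of the ratios $F_k(\mathrm{e}^{\mathrm{i}\theta})=\sin((k+1)\theta)/\sin k\theta$ of \cite{DL}, the zeros of \eqref{eq:match} for $m\ge2$ are the solutions of $F_{m-1}(\mathrm{e}^{\mathrm{i}\theta})\,\Phi(\lambda)=1$. This is the counterpart of the product equation of that paper, with $\Phi$ representing the two outer blocks.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:dense}]
Put $\lambda_0=\beta_0^{-1/2}$. Condition \eqref{eq:cusp} states that $\lambda_0$ is a zero of \eqref{eq:match}. Let $w$ be the word with $T_w=T_+^nT_-^mT_+^n$.

For real $\lambda$ the matrix $T_+$ is symmetric. There is thus an orthogonal matrix $O(\lambda)$, depending smoothly on $\lambda$ and with first column $e$, such that $O^TT_+O=\operatorname{diag}(\mu,-1/\mu)$. If $O^TT_-^mO=(c_{ij})$, then
\[
O^TT_wO=\begin{pmatrix}\mu^{2n}c_{11}&(-1)^nc_{12}\\(-1)^nc_{21}&\mu^{-2n}c_{22}\end{pmatrix}.
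\]
By Lemma~\ref{lem:match}, $c_{11}(\lambda_0)=0$ and $c_{11}'(\lambda_0)\ne0$. Hence $\|T_w(\lambda_0)\|$ is bounded as $n\to\infty$, while the derivative of the first entry at $\lambda_0$ is $\mu^{2n}c_{11}'(\lambda_0)$. The terms arising from differentiating $O$ are bounded. Therefore $\|T_w'(\lambda_0)\|\ge c\mu^{2n}$ for large $n$.

Consequently \eqref{eq:fast} holds with $\W_r=\{w\}$ and $r=C\mu^{-2n}$, where $C$ is a suitable constant. Moreover
\[
\frac{P(w)}{|w|\,r^a}=\frac{(1-p)^m}{C^a}\cdot\frac{(p\mu^a)^{2n}}{2n+m},
\]
which tends to infinity when $a>\alpha_p(\beta_0)$. The first statement now follows from Theorem~\ref{th:test}, and the density from Lemma~\ref{lem:match}.

Finally, let $K_j$ be the set of $\beta\in[1/4,\beta_p]$ such that $|\sigma(\beta')-\sigma(\beta)|\le j|\beta'-\beta|$ for all $\beta'$ in this interval. It is closed and omits the dense set just found, so it is nowhere dense. Every point of differentiability in the interval belongs to some $K_j$, and Baire's theorem completes the proof.
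\end{proof}

\begin{example}
Let $p=1/2$. The point $\beta_0=(7-\sqrt{17})/8=0.3596\ldots$ satisfies \eqref{eq:cusp} with $m=4$, and $\alpha_{1/2}(\beta_0)=0.913\ldots$. As $\beta$ decreases to $1/4$, the exponent $\alpha_{1/2}(\beta)$ decreases to $\log2/\log(1+\sqrt2)=0.786\ldots$.
\end{example}

\section{The case $\beta=1$, $p=1/2$}

The classical random Fibonacci sequence lies outside the range of Theorem~\ref{th:dense}, and no single word of the above kind is likely enough to satisfy \eqref{eq:many}. However, $T_-^3=-I$ at $\lambda=1$, so that exponentially many words can be used at once. This relation also underlies the formulae in \cite{JRR}, and the golden ratio below is the one in Viswanath's invariant measure \cite{Vi}.

\begin{theorem}\label{th:one}
For fair signs, $\beta=1$ is a $0.95$-singular point. In particular $\sigma_{1/2}$ is not differentiable at $1$.
\end{theorem}

Put $A=T_-(1)$, so that $T_+(1)=AJ$, $A^3=-I$ and $J^2=I$. Let
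\[
G_1=AJ=\begin{pmatrix}1&1\\1&0\end{pmatrix},\qquad
G_2=A^2J=\begin{pmatrix}0&1\\1&1\end{pmatrix}.
\]
A set of words is called \emph{prefix-free} if none of its members is an initial segment of another.

\begin{lemma}\label{lem:codes}
For $i=1,2$ there is a finite prefix-free set of words $\mathcal C_i$ such that $P(\mathcal C_i)\ge0.615^i$ and $T_w(1)=\pm G_i$ for all $w\in\mathcal C_i$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:codes}]
Define sets $\mathcal V,\mathcal X$ of words recursively by
\[
\mathcal V=\{-\}\cup\{+\}\mathcal V\mathcal V\mathcal X,\qquad
\mathcal X=\{+\}\cup\{-\}\mathcal V\mathcal V\mathcal X,
\]
where juxtaposition denotes concatenation. By induction on the length, $T_w(1)=\pm A$ on $\mathcal V$ and $T_w(1)=\pm AJ$ on $\mathcal X$.

The first letter of a word determines which rule produced it. A second induction therefore shows that both sets are prefix-free and that the factorisations are unique. Thus $P(\mathcal V),P(\mathcal X)\le1$, and both numbers equal $\frac12+\frac12P(\mathcal V)^2P(\mathcal X)$. Their common value is a positive root of $x^3-2x+1=0$, and so is at least $(\sqrt5-1)/2>0.618$.

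Choose finite subsets $\mathcal V_0\subset\mathcal V$ and $\mathcal X_0\subset\mathcal X$ of probability at least $0.615$, and put $\mathcal C_1=\mathcal X_0$, $\mathcal C_2=\mathcal V_0\mathcal X_0$.
\end{proof}

\begin{lemma}\label{lem:squares}
The $2^k$ products $G=G_{i_1}\cdots G_{i_k}$ are distinct, even up to sign, and
\[
\|G\|\le\varphi^k,\qquad\sum_G\|G\|^2\ge c\cdot4.56^k,
\]
where $\varphi=(1+\sqrt5)/2$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:squares}]
The matrices $G_1,G_2$ have norm $\varphi$, and map the open positive quadrant into its disjoint subsets $x>y$ and $x<y$. This gives the first two statements. The two images of $(x,y)$ are $(x+y,x)$ and $(y,x+y)$. Summing over them transforms the pair of quantities $(x^2+y^2,\,xy)$ by the positive matrix
\[
\begin{pmatrix}3&4\\1&2\end{pmatrix},
\]
whose largest eigenvalue is $(5+\sqrt{17})/2>4.56$. Starting from $(x,y)=(1,1)$ gives the lower bound.
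\end{proof}

\begin{proof}[Proof of Theorem \ref{th:one}]
Fix a large $k$. For each $G=G_{i_1}\cdots G_{i_k}$ consider the pairs of words
\[
u\in\mathcal C_{i_1}\cdots\mathcal C_{i_k},\qquad
u'\in\{{-}{-}{+}\}\,\mathcal C_{3-i_k}\cdots\mathcal C_{3-i_1}.
\]
They have length $O(k)$, and by Lemma~\ref{lem:codes}
\begin{equation}\label{eq:pairs}
\sum_{u,u'}P(u)P(u')\ge\tfrac18\cdot0.615^{3k}.
\end{equation}
Using $A^{3-i}=-A^{-i}$ we find
\[
T_u(1)=\pm G,\qquad T_{u'}(1)=\pm JG_{3-i_k}\cdots G_{3-i_1}=\pm G^{-1}J.
\]
The two words $w_0=uu'$ and $w_1=u{-}{-}{-}u'$ therefore both have matrices of norm one at $\lambda=1$.

We claim that one of them has a large derivative. The Cayley--Hamilton theorem gives $T_-^3+I=(\lambda-1)((\lambda+1)T_--I)$. Since $T_{w_0}+T_{w_1}=T_u(T_-^3+I)T_{u'}$, we obtain
\[
T_{w_0}'(1)+T_{w_1}'(1)=\pm GZG^{-1}J,\qquad Z=2A-I.
\]
Let $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $G^{-1}\Omega=\pm\Omega G^T$ and $Z\Omega=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)\ge I$. Hence
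\[
\|GZG^{-1}\|=\|GZ\Omega G^T\|\ge\|G\|^2.
\]
To each triple $(G,u,u')$ we may thus assign a word $w\in\{w_0,w_1\}$ with
\[
\|T_w(1)\|=1,\qquad\|T_w'(1)\|\ge\tfrac12\|G\|^2,\qquad P(w)\ge\tfrac18P(u)P(u').
\]
A given word is assigned to only $O(k)$ triples. Indeed, the length of $u$ and the choice between $w_0$ and $w_1$ determine $u$ and $u'$, and $u$ determines $G$.

By \eqref{eq:pairs}, Lemma~\ref{lem:squares} and the inequality $4.56\cdot0.615^3>1.06$, the sum of $P(w)\|G\|^2$ over all triples is at least $c\cdot1.06^k$. Sort the triples according to the length $\ell$ of $w$ and the power of two $t$ for which $t\le\|G\|^2<2t$. There are $O(k^2)$ classes. The set $\W$ of words coming from one of them therefore satisfies
\[
t\,P(\W)\ge ck^{-3}\,1.06^k.
\]
In particular $t\to\infty$ as $k\to\infty$. Condition \eqref{eq:fast} holds for $\W$ with $r=2R/t$. Since $\ell=O(k)$ and $t\le\varphi^{2k}$,
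\[
\frac{P(\W)}{\ell\,r^{0.95}}\ge ck^{-4}\,1.06^k\,t^{-0.05}\ge ck^{-4}\left(\frac{1.06}{\varphi^{0.1}}\right)^k .
\]
This tends to infinity because $\varphi^{0.1}<1.05$, and Theorem~\ref{th:test} applies.
\end{proof}

\section{Large values of $\beta$}

Theorem~\ref{th:test} can only detect singularities of order less than one. However, $\beta_p\to\infty$ as $p\to1$, and the dependence on $p$ is analytic. This allows us to carry the singularities of strongly biased recurrences over to almost all others. Potential-theoretic arguments of this kind are familiar from small divisor problems, see \cite{PM}.

\begin{theorem}\label{th:generic}
There is a set $\mathcal E\subset(0,1)$ of zero logarithmic capacity, and hence of zero Hausdorff dimension, such that for every $p\in(0,1)\setminus\mathcal E$ the function $\sigma_p$ is infinitely differentiable on no subinterval of $(1/4,\infty)$.
\end{theorem}

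\begin{proof}
Fix a closed interval $I\subset(0,2)$ with rational endpoints. Fix a rational $p_1\in(1/2,1)$ with $1/p_1-p_1<\min I$, and put $Q=[1-p_1,p_1]$. We show that the values $p\in Q$ for which $L(\cdot,p)\in C^\infty(I)$ lie in a Borel set of zero capacity. The theorem then follows from \eqref{eq:sigma} by taking a countable union.

Let $\chi$ be a smooth function, supported in the interior of $I$ and equal to one on some subinterval. By Lemma~\ref{lem:standard}(d) there is an open rectangle $U\supset Q$ in $\C$ such that the Fourier coefficients
\[
f_j(p)=c\int_I\chi(\lambda)L(\lambda,p)\,\mathrm{e}^{-2\pi\mathrm{i}j\lambda/|I|}\,d\lambda,\qquad j\in\mathbb{Z},
\]
are holomorphic near $\overline U$ and uniformly bounded on $\overline U$. We choose $c>0$ so that $|f_j|\le1$ there.

By Theorem~\ref{th:dense}, $\chi L(\cdot,p_1)$ is not Lipschitz, so $\sum|j|\,|f_j(p_1)|=\infty$. There is therefore a sequence $j_k$, with $2\le|j_k|\to\infty$, such that $|f_{j_k}(p_1)|\ge|j_k|^{-3}$. The subharmonic functions
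\[
h_k=\frac{\log|f_{j_k}|}{\log|j_k|}
\]
satisfy $h_k\le0$ on $\overline U$ and $h_k(p_1)\ge-3$. Let $B$ be the Borel set of those $p\in Q$ for which $h_k(p)\to-\infty$. It contains every $p\in Q$ such that $L(\cdot,p)\in C^\infty(I)$, because the Fourier coefficients of a smooth periodic function decay faster than any power.

Suppose that $B$ has positive capacity. Then it has a compact subset $K$ of positive capacity. The domain $U\setminus K$ is connected and contains $p_1$, and its harmonic measure $\omega$ at $p_1$ gives $K$ positive mass. Hence
\[
-3\le h_k(p_1)\le\int_Kh_k\,d\omega.
\]
By Fatou's lemma the right-hand side tends to $-\infty$, which is a contradiction.
\end{proof}

\begin{remark}
The threshold $1/4$ is sharp, since $\sigma_p$ is analytic on $(0,1/4)$ for every $p$. As $\mathcal E$ has empty interior, the function $(\beta,p)\mapsto\sigma_p(\beta)$ is not smooth in any neighbourhood of any point with $\beta\ge1/4$, including the points with $p=1/2$. The argument does not decide whether a particular bias is exceptional. We do not know whether $\sigma_{1/2}$ can be smooth on some subinterval of $(4/9,\infty)$ that avoids $\beta=1$.
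\end{remark}

\end{document}
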